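# A Newton polygon proof of the logarithmic equidistribution of crucial measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs proved, in characteristic 0, that the crucial measures of the iterates of a non-Archimedean rational map of degree $d$ are supported within distance $O(n)$ of the Gauss point, and that their potentials converge uniformly at the rate $O(n/d^n)$. We give a short proof of both statements, starting from the definition of the crucial weights. The weight of a disc turns out to be a truncated slope of one Newton polygon, and both statements are estimates on that polygon. The proof works in every characteristic and gives explicit constants. It also shows that the rate is optimal.

## 1. Introduction

Let $K$ be an algebraically closed field, complete for a nontrivial non-Archimedean absolute value, with ring of integers $\mathcal O$ and residue field $k$. Let $\mathbf P^1$ be the Berkovich projective line and $\mathbf H^1=\mathbf P^1\setminus\mathbb P^1(K)$. Write $\zeta_G$ for the Gauss point, $\rho$ for the hyperbolic metric, and $\delta(x,y)_{\zeta_0}$ for the Hsia kernel with base point $\zeta_0$. Logarithms are natural; another base only rescales the statements.

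Fix $\phi\in K(z)$ of degree $d\ge2$, with equilibrium measure $\mu_\phi$. Let $\nu_{\phi^n}$ be Rumely's crucial measure of the $n$th iterate. Let $\Phi$ be a homogeneous lift of $\phi$ whose largest coefficient has absolute value 1. Write $\operatorname{Lip}$ for the Lipschitz constant on $\mathbb P^1(K)$ in the chordal metric, and put
$$L=\operatorname{Lip}(\phi),\qquad R=\frac{2}{d-1}\log\frac1{|\operatorname{Res}\Phi|}.$$
The constant $L$ is finite [S, Theorem 2.14], and $L\geq 1$ because $\phi$ is surjective.

**Theorem.** *Let $K$ have any characteristic, and let $n\ge1$.*

**(A)** *Every $P\in\operatorname{supp}\nu_{\phi^n}$ satisfies $\rho(P,\zeta_G)\le2\log\operatorname{Lip}(\phi^n)\le 2n\log L$.*

**(B)** *For all $\zeta\in\mathbf P^1$ and $\zeta_0\in\mathbf H^1$,*
$$\left|\int\log\delta(x,\zeta)_{\zeta_0}\,d(\nu_{\phi^n}-\mu_\phi)(x)\right|\le\frac{8n\log L+2R}{d^n-1}.$$

### Previous results

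The theorem contains the main results of Jacobs [J1, Theorems 1 and 2], which assume characteristic 0. He proves (A) with the bound $3n\log L'$, for any $L'>L$ and all large $n$. He proves (B) with the bound $O(n/d^n)$, where the constant may depend on $\zeta_0$.

His proof of (A) treats the different kinds of weighted points separately. It uses Rumely's tree intersection theorem and identification lemmas, a version of Przytycki's lemma, Faber's non-Archimedean Rolle theorem, and a fixed point criterion of Rivera-Letelier. His proof of (B) combines (A) with Hölder continuity of the potential of $\mu_\phi$ and the quantitative equidistribution theorem of [J2].

Okuyama [O1, Theorem 6] sharpened that equidistribution theorem and simplified its proof. His argument works in every characteristic, and uses Laplacians on trees, the tree intersection theorem and the identification lemmas. For the test function in (B), his error term grows with $\rho(\zeta,\zeta_0)$. He also bounded the radius of the crucial set in terms of the resultant [O1, Theorem 5]. Applied to $\phi^n$, that bound is in general exponential in $n$. The simplest earlier proof of (A) and (B) that I know is that of [J1], with [O1] replacing [J2].

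### What is new

The proof below uses none of these tools. We compute the weight of every disc directly from Rumely's definition, by a degree count and a telescoping sum (§3). Then (A) follows from Cauchy's coefficient estimate, and (B) from integrating a slope (§4). Rumely's formula for the total weight is reproved along the way.

Compared with [J1], the statement also gains arbitrary characteristic, all $n\geq1$, the factor 2 in place of 3, and uniformity in $\zeta_0$. Section 5 proves sharpness and recovers the barycenter bounds of [J1, Theorem 3].

Several ingredients have antecedents. Our polygon underlies Rumely's formula for $\operatorname{ordRes}$ along a path [R1], and Jacobs compares it with the escape rate in [J2]. Slopes of $\operatorname{ordRes}$ are related to crucial mass in [R2] and [O1, Theorem 3], and the integer $m(v)$ of §3 occurs in the slope formula of [O2, Theorem 1]. Our disc formula is an elementary form of these relations, with a direct proof. Faber and Patra [FP, Theorem E] compute the weight of a different class of domains by counting fixed points. The use of the Lipschitz constant to keep poles out of a small disc comes from [RW] and [J1].

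## 2. Definitions and standard facts

Apart from the definition of the weights, this section is textbook material [BR, Chapters 2, 4, 9, 10].

**Discs.** For a polynomial $Q=\sum q_i(z-a)^i$, put
$$|Q|_{a,r}=\max_i|q_i|r^i=\sup_{|z-a|\le r}|Q(z)|.$$
This seminorm is the point $\zeta_{a,r}$, which has type II when $r\in|K^\times|$. On a disc containing no zero of $Q$, the function $|Q(z)|$ is constant. For $x\in\mathbf P^1$, write $|x-a|$ for the value of the seminorm $x$ on $z-a$, and let
$$B(a,r)=\{x\in\mathbf P^1:|x-a|<r\}.$$

**Weights** [R2, Definition 8 of the preprint]. Let $f\in K(z)$ have degree $D\ge2$, and let $P$ be a type II point. Call a direction at $P$ *marked* if it contains a fixed point of $f$ in $\mathbb P^1(K)$. Then
$$w_f(P)=\begin{cases}\deg_P f-1+\#\{\text{marked directions moved by }f_*\}&\text{if }f(P)=P,\\ \max(0,\ \#\{\text{marked directions}\}-2)&\text{if }f(P)\ne P.\end{cases}$$
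Points of other types have weight 0. The crucial measure is
$$\nu_f=\frac1{D-1}\sum_Pw_f(P)\delta_P.$$
At $P=\zeta_G$ the directions are indexed by $\mathbb P^1(k)$. This point is fixed exactly when the reduction $g$ of $f$ is nonconstant, and then $\deg_Pf=\deg g$ and $f_*=g$.

**Potentials.** For a probability measure $\nu$, put
$$u_\nu(\zeta)=-\int\log\delta(x,\zeta)_{\zeta_G}\,d\nu(x).$$
For $0\le r\le1$ we have $\delta(x,\zeta_{0,r})_{\zeta_G}=\min(1,\max(|x|,r))$. Fubini's theorem therefore gives
$$u_\nu(\zeta_{0,r})=\int_r^1\nu(B(0,s))\,\frac{ds}s.\tag{1}$$
Other base points are handled by the formula
$$\delta(x,y)_{\zeta_0}=C_{\zeta_0}\,\frac{\delta(x,y)_{\zeta_G}}{\delta(x,\zeta_0)_{\zeta_G}\,\delta(y,\zeta_0)_{\zeta_G}},\tag{2}$$
where $C_{\zeta_0}>0$ is a normalizing constant.

**The equilibrium measure** [BR, §10.1]. With the maximum norm on $K^2$, put
$$N_n(r)=\sup_{|z|\le r}\|\Phi^n(z,1)\|\qquad(0\le r\le1).$$
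The resultant inequality $|\operatorname{Res}\Phi|\,\|p\|^d\le\|\Phi(p)\|\le\|p\|^d$ gives
$$N_0=1,\qquad|\operatorname{Res}\Phi|\,N_n^d\le N_{n+1}\le N_n^d.\tag{3}$$
By summing a geometric series, the limit $h(r)=\lim d^{-n}\log N_n(r)$ exists and satisfies
$$0\le\log N_n(r)-d^nh(r)\le R/2\qquad(n\ge0).$$
This limit is the value at $\zeta_{0,r}$ of the escape rate of $\Phi$, which is the potential defining $\mu_\phi$. Thus $u_{\mu_\phi}(\zeta_{0,r})=h(1)-h(r)$. Using the last inequality at $0$ and at $n$, we get
$$|u_{\mu_\phi}(\zeta_{0,r})|\le \frac R2,\qquad\left|(d^n-1)\,u_{\mu_\phi}(\zeta_{0,r})-\log\frac{N_n(1)}{N_n(r)}\right|\le R.\tag{4}$$

**Coordinates.** The weights and $\mu_\phi$ are equivariant under conjugation. A change of coordinates in $\mathrm{GL}_2(\mathcal O)$ also preserves $\zeta_G$, $\rho$, $\delta(\cdot,\cdot)_{\zeta_G}$, $\operatorname{Lip}$ and $R$. Such a change moves any given point of type I, II or III to some $\zeta_{0,r}$ with $0\le r\le1$.

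## 3. The weight of a disc

Let $f=F/G$ have degree $D\ge2$, with $F,G\in K[z]$ coprime. For $a\in K$ and $r>0$, define
$$M_a(r)=\max\left(\frac{|F-aG|_{a,r}}r,\ |G|_{a,r}\right)=\max\left(\frac{|F-zG|_{a,r}}r,\ |G|_{a,r}\right).\tag{5}$$
The two expressions agree because $|(z-a)G|_{a,r}=r|G|_{a,r}$.

By the first expression, $M_a(r)=\max_{-1\le j\le D}c_jr^j$ for some $c_j\in|K|$. Let $j_a^-(r)$ and $j_a^+(r)$ be the least and greatest exponents attaining this maximum. They are the left and right slopes of $\log M_a$ as a function of $\log r$. They differ at only finitely many radii, all in $|K^\times|$.

By the second expression, $M_a(s)=M_b(s)$ whenever $|a-b|\le s$. Hence $j_a^-(r)$ does not depend on the choice of center of $B(a,r)$.

Write $\langle j\rangle=\min(D-1,\max(0,j))$ for the truncation of $j$ to $[0,D-1]$.

**Proposition.** *For every $a\in K$ and $r>0$, the total weight in $B(a,r)$ is $\langle j_a^-(r)\rangle$.*

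**Proof.** *Step 1: one point.* We show that, for $r\in|K^\times|$,
$$w_f(\zeta_{a,r})=\langle j_a^+(r)\rangle-\sum_b\langle j_b^-(r)\rangle,\tag{6}$$
where the sum has one term for each disc $B(b,r)$ with $|b-a|\le r$.

Conjugating $f$ by $z\mapsto a+cz$, with $|c|=r$, gives a map whose function $M_b(s)$ is the original $M_{a+cb}(rs)$. So we may assume $a=0$ and $r=1$. Scale $(F,G)$ so that its largest coefficient has absolute value 1. Regard $F,G$ as binary forms of degree $D$, and factor their reductions as
$$(\tilde F,\tilde G)=H\cdot(F_0,G_0),$$
with $F_0,G_0$ coprime forms of degree $e\ge0$. The reduction of $f$ is $g=F_0/G_0$. For $v\in\mathbb P^1(k)$, put
$$m(v)=\begin{cases}\operatorname{ord}_vH&\text{if }g(v)=v,\\ \operatorname{ord}_vH-1&\text{if }g(v)\ne v.\end{cases}$$
At radius 1, the dominant terms in (5) are those that survive reduction. So, if $b\in\mathcal O$ reduces to $v$,
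$$\begin{aligned}j_b^-(1)&=\min\big(\operatorname{ord}_v(\tilde F-v\tilde G)-1,\ \operatorname{ord}_v\tilde G\big)=m(v),\\ j_0^+(1)&=D-\min\big(\operatorname{ord}_\infty\tilde F+1,\ \operatorname{ord}_\infty\tilde G\big)=D-1-m(\infty).\end{aligned}$$
Since $\langle D-1-m\rangle=D-1-\langle m\rangle$, identity (6) becomes
$$w_f(\zeta_G)+\sum_{v\in\mathbb P^1(k)}\langle m(v)\rangle=D-1.\tag{7}$$

Let $\sigma$ be the number of distinct zeros of $H$ not fixed by $g$. We claim that
$$w_f(\zeta_G)=\max(0,\,e+\sigma-1),\qquad\sum_v\max(0,m(v))=D-e-\sigma.\tag{8}$$
The second equality holds because $\deg H=D-e$. In the first, both sides vanish if $g$ is the identity. Otherwise the fixed point form $YF-XG$ has nonzero reduction $H\cdot(YF_0-XG_0)$. The marked directions are then exactly the fixed points of $g$ and the $\sigma$ other zeros of $H$. The definition of the weight gives $e-1+\sigma$ if $e\ge1$, and $\max(0,(1+\sigma)-2)$ if $e=0$. This proves (8).

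If $e+\sigma\ge1$, then (8) shows that no $m(v)$ exceeds $D-1$, and (7) follows by addition. If $e=\sigma=0$, the only zero of $H$ is the constant value of $g$, where $m=D$. Then (7) reads $0+(D-1)=D-1$. This proves (6).

*Step 2: summation.* Let $Z\subset K$ be the finite set of zeros of $(F-zG)G$. We induct on the number of points of $Z$ in $B(a,r)$.

Suppose there are none. For every $b\in K\cap B(a,r)$ and $0<s<r$, formula (5) gives
$$M_b(s)=\max\big(|F(b)-bG(b)|/s,\ |G(b)|\big).$$
All its slopes are at most 0. Hence $\langle j_a^-(r)\rangle=0$, and by (6) the disc carries no weight.

Otherwise, choose the center $a$ in $Z$. For $s\in|K^\times|$ with $s<r$, the circle $\{x:|x-a|=s\}$ is the disjoint union of $\{\zeta_{a,s}\}$ and the discs $B(b,s)$ with $|b-a|=s$. These discs omit $a$, so the induction hypothesis applies to them. By (6), the circle has total weight
$$\langle j_a^+(s)\rangle-\langle j_a^-(s)\rangle.$$
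These circles contain all type II points of $B(a,r)$. For small $s$ we have $j_a^\pm(s)\le0$, because $F(a)-aG(a)$ and $G(a)$ are not both zero. The sum over $s<r$ therefore telescopes to $\langle j_a^-(r)\rangle$. ∎

For large $r$ we have $j_0^-(r)=\max(\deg F-1,\deg G)\ge D-1$. So the total weight is $D-1$, and $\nu_f$ is a finitely supported probability measure. This is Rumely's weight formula.

## 4. Proof of the theorem

Take $f=\phi^n$, $D=d^n$ and $(F,G)=\Phi^n(z,1)$. Put
$$\Lambda=\operatorname{Lip}(f),\qquad M=M_0,\qquad j=j_0^-,\qquad N=N_n.$$
Then $1\le\Lambda\le L^n$ and $N(s)=\max(|F|_{0,s},|G|_{0,s})$. By (5),
$$N(s)\le M(s)\le N(s)/s\qquad(0<s\le1).\tag{9}$$

**Proof of (A).** We first show that
$$N(s)=N(0)\qquad(0\le s\le1/\Lambda).\tag{10}$$
Inversion is a chordal isometry, so for this claim we may swap $F$ and $G$ and assume $|f(0)|\le1$. If $|z|<1/\Lambda$, the chordal distance from $f(z)$ to $f(0)$ is less than 1, which forces $|f(z)|\le1$. So $G$ has no zero in this disc, and $|F(z)|\le|G(z)|=|G(0)|$ there. This proves (10), the endpoint following by continuity.

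Write $F=\sum a_iz^i$ and $G=\sum b_iz^i$. By (10), $|a_i|,|b_i|\le N(0)\Lambda^i$. If $0<s<\Lambda^{-2}$ and $i\ge1$, the term of exponent $i$ in $M(s)$ satisfies
$$\max(|a_{i+1}|,|b_i|)\,s^i\le N(0)\Lambda^{i+1}s^i\le N(0)(\Lambda^2s)^i<N(0)\le M(s).$$
Hence $j(s)\le0$ for all $s<\Lambda^{-2}$. By the Proposition, $B(0,\Lambda^{-2})$ carries no weight.

Given a point $P$ of positive weight, choose coordinates as in §2 so that $P=\zeta_{0,r}$ with $r\le1$. Then $r\ge\Lambda^{-2}$, that is, $\rho(P,\zeta_G)\le2\log\Lambda$. ∎

**Proof of (B).** Let $\zeta$ have type I, II or III, and choose coordinates so that $\zeta=\zeta_{0,r}$ with $0\le r\le1$. Put $t=\max(r,\Lambda^{-2})$. By (1), the Proposition and (A),
$$(D-1)\,u_{\nu_f}(\zeta)=\int_t^1\langle j(s)\rangle\,\frac{ds}s.$$
Since $-1\le j\le D$, removing the truncation changes this integral by at most $\log(1/t)$. The untruncated integral equals $\log(M(1)/M(t))$. By (9), this differs from $\log(N(1)/N(t))$ by at most $\log(1/t)$. Finally, $N(t)=N(r)$ by (10). Therefore
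$$\left|(D-1)\,u_{\nu_f}(\zeta)-\log\frac{N(1)}{N(r)}\right|\le2\log\frac1t\le4\log\Lambda.$$
Comparing with (4), we obtain
$$|u_{\nu_f}(\zeta)-u_{\mu_\phi}(\zeta)|\le\frac{4\log\Lambda+R}{D-1}\le\frac{4n\log L+R}{d^n-1}.\tag{11}$$

If $\zeta$ has type IV, let $\zeta'$ tend to $\zeta$ along $[\zeta_G,\zeta)$. Then $-\log\delta(x,\zeta')_{\zeta_G}$ increases to $-\log\delta(x,\zeta)_{\zeta_G}$, so (11) holds at $\zeta$ by monotone convergence.

Since $\nu_f-\mu_\phi$ has total mass 0, formula (2) shows that the integral in (B) equals
$$(u_{\nu_f}-u_{\mu_\phi})(\zeta_0)-(u_{\nu_f}-u_{\mu_\phi})(\zeta).$$
Applying (11) to both terms proves (B). ∎

## 5. Complements

These are not needed for the theorem. We keep the notation of §4.

**The rate in (B) is optimal.** Suppose $\phi$ has a fixed point in $\mathbb P^1(K)$ with multiplier $\lambda$, where $|\lambda|>1$. Move it to 0. Then $a_0=0$, so $j\ge0$ and $\langle j\rangle\le j$. Also
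$$M(0^+)=\max(|a_1|,|b_0|)=|\lambda|^nN(0).$$
By (1) and the Proposition,
$$(D-1)\,u_{\nu_f}(0)\le\log\frac{M(1)}{M(0^+)}=\log\frac{N(1)}{N(0)}-n\log|\lambda|.$$
Together with (4), this gives
$$\int\log\delta(x,0)_{\zeta_G}\,d(\nu_{\phi^n}-\mu_\phi)(x)\ge\frac{n\log|\lambda|-R}{d^n-1}.$$

**The factor 2 in the first inequality of (A) is optimal.** Take $\phi(z)=(z/b)^2$ with $0<|b|<1$. Squaring is 1-Lipschitz and $z\mapsto z/b$ is $|b|^{-1}$-Lipschitz, so $L\le|b|^{-1}$. Conjugation by $z\mapsto b^2z$ turns $\phi$ into $z^2$. Hence $\zeta_{0,|b|^2}$ has weight 1, and its distance from $\zeta_G$ is $2\log|b|^{-1}\ge2\log L$.

**Barycenters.** The barycenter of a probability measure is the set of points at which no direction has mass greater than $1/2$. For $\nu_f$ it equals the minimal resultant locus of $f$ [R2, Theorem A of the preprint]. We recover the two bounds of [J1, Theorem 3].

A point $\zeta$ in the barycenter of $\nu_f$ cannot have type I or IV, since its only direction would have mass 1. If $\zeta\ne\zeta_G$, move it to $\zeta_{0,r}$ with $0<r<1$. For $s>r$ we have $\nu_f(B(0,s))\ge1/2$, so $j(s)\ge(D-1)/2$. By (9) and (3),
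$$\frac{D-1}2\log\frac1r\le\log\frac{M(1)}{M(r)}\le\log\frac{N(1)}{N(r)}\le\frac{D-1}2R.$$
Thus $\rho(\zeta,\zeta_G)\le R$, for every $n$.

Next let $g_\phi(x,y)=-\int\log\delta(x,y)_\xi\,d\mu_\phi(\xi)+\text{const}$ be the Arakelov–Green function. By (2) and (4),
$$g_\phi(\zeta,\zeta)-g_\phi(\zeta_G,\zeta_G)=\rho(\zeta,\zeta_G)-2u_{\mu_\phi}(\zeta)\ge\rho(\zeta,\zeta_G)-R.$$
The barycenter of $\mu_\phi$ is the set where $g_\phi(\zeta,\zeta)$ attains its minimum $m_0$ (Rivera-Letelier; see [J2]). Its points therefore satisfy $\rho(\zeta,\zeta_G)\le R+m_0-g_\phi(\zeta_G,\zeta_G)$.
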